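\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\D{{\mathbb D}}\def\R{{\mathbb R}}\def\H{{\mathbb H}}\def\C{{\mathbb C}}
\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\Z{{\mathbb Z}}
\def\BB{{\cal B}}\def\FF{{\cal F}}\def\Sp{{\cal S}}
\def\eps{\varepsilon}\def\p{\partial}

\title{Optimal regularity of the SLE trace\\ in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that for $\kappa<8$, away from its endpoints, the $\mathrm{SLE}_\kappa$
trace in an arbitrary simply connected domain has the same modulus of continuity
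(up to a constant) and the same exact variation as in the whole plane. We also
express the best constant in the SLE analog of Makarov's theorem through the
universal integral means spectrum.
\end{abstract}

\section{Introduction}

The $\mathrm{SLE}_\kappa$ trace $\gamma$ in a simply connected domain
$G\subsetneq\C$ is the image, under a Riemann map $f$, of the trace $\eta$ in the
half plane $\H$ or the disc $\D$. On the boundary, $f$ is understood as a radial
limit. Garban, Rohde and Schramm \cite{GRS} proved that for $\kappa<8$ the curve
$\gamma$ is a.s.\ continuous on $(0,\infty)$, however rough $\p G$ may be. They
also proved that $\gamma$ meets $\p G$ only inside a deterministic set whose
dimension is bounded away from $2$. We give sharp forms of both theorems.

Fix $\kappa\in(0,8)$ and put
$$d=1+\kappa/8,\qquad p=8/\kappa-1 .$$
Let $\theta_t$ be the $d$-dimensional Minkowski content of $\eta[0,t]$; see
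\cite{LR}. The \emph{natural time} of $\gamma$ is its Minkowski content inside $G$,
$$\Theta(s,t)=\int_s^t|f'(\eta(u))|^d\,d\theta_u .$$
With $\log^*x=\max(\log x,1)$, set
$$\omega(x)=x^{1/d}\bigl(\log^*\tfrac1x\bigr)^{1-1/d},\qquad
\psi(x)=x^d\bigl(\log^*\log^*\tfrac1x\bigr)^{1-d}.$$

\begin{thm}\label{main}
For each $\kappa\in(0,8)$ there are $C,c_0\in(0,\infty)$ with the following
property. Let $\gamma$ be a chordal or radial $\mathrm{SLE}_\kappa$ in any simply
connected domain $G\subsetneq\C$. Then a.s., for every compact interval
$I\subset(0,\infty)$, we have $\Theta(I)<\infty$,
\begin{equation}\label{mod}
\lim_{\delta\to0}\ \sup_{\substack{s<t\text{ in }I\\ \Theta(s,t)<\delta}}
\frac{|\gamma(t)-\gamma(s)|}{\omega(\Theta(s,t))}\le C,
\end{equation}
and
\begin{equation}\label{var}
\lim_{\delta\to0}\ \sup_{\substack{t_0<\dots<t_n\text{ in }I\\ \Theta(t_i,t_{i+1})<\delta}}
\ \sum_i\psi\bigl(|\gamma(t_{i+1})-\gamma(t_i)|\bigr)=c_0\,\Theta(I).
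\end{equation}
\end{thm}

The gauges $\omega$ and $\psi$ were found by Holden and Yuan \cite{HY}. They showed
that both are optimal for whole-plane SLE, and hence for segments of $\gamma$ that
avoid $\p G$. So neither can be improved in any domain. They also proved
\eqref{var} for chordal SLE in domains with analytic boundary
\cite[Theorem 1.8]{HY}; we use this for segments that avoid the boundary, and
$c_0$ is their constant. They expected their results to hold for entire curves if
the boundary is not too fractal. Recently Zhan \cite{Z2} proved finiteness of the
natural time, and H\"older continuity of every order below $1/d$ up to the
boundary, in $\H$ and in piecewise $C^1$ Jordan domains. Theorem \ref{main} needs no
assumption on $\p G$. For $\kappa>4$, the bound \eqref{mod} appears to be new even in
$\H$. We do not identify the value of the limit in \eqref{mod}.

At the endpoints the geometry of $G$ does matter. Karrila \cite{Ka} obtained
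continuity there when $f$ has radial limits, but \eqref{mod} can fail at a cusp
(Section \ref{related}). Call a prime end $a$ a \emph{H\"older end} if, for a
conformal map $f:\H\to G$ sending $0$ to $a$ and some $\nu>0$,
\begin{equation}\label{end}
y\,|f'(iy)|=O(y^\nu)\qquad\text{as }y\to0 .
\end{equation}

\begin{thm}\label{ends}
Let $\gamma$ be a chordal $\mathrm{SLE}_\kappa$ in $G$ from $a$ to $b$, with
$\kappa\in(0,8)$. If $a$ is a H\"older end, then Theorem \ref{main} also holds for
intervals $I$ containing $0$. If $a$ and $b$ are H\"older ends, it holds for
$I=[0,\infty]$. The constant $C$ now depends also on the exponents in \eqref{end}.
\end{thm}

In a H\"older domain, and in particular in a John domain, every prime end is
H\"older. In a general domain the exceptions correspond to a subset of the circle
of dimension zero, by the proof of \cite[Lemma 2.1]{GRS}.

Now let $\kappa\in(4,8)$, so that $0<p<1$. A Borel set $A\subset\p G$
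\emph{absorbs} $\gamma$ if a.s.\ $\gamma(0,\infty)\cap\p G\subset A$. Let
$D(\kappa)$ be the infimum of the numbers $s$ such that every chordal or radial
$\mathrm{SLE}_\kappa$, in every $G$, is absorbed by a set of Hausdorff dimension at
most $s$. It is shown in \cite{GRS} that
$$1<D(\kappa)\le\min\bigl\{2-C_1(8-\kappa),\ 1+C_2\sqrt{\kappa-4}\bigr\}$$
with unspecified constants. Recall the universal integral means spectrum
$$\BB(t)=\sup_g\ \limsup_{r\to1}
\frac{\log\int_{|z|=r}|g'|^t\,|dz|}{\log(1/(1-r))},$$
the supremum being over bounded univalent functions in $\D$. It is convex,
$\BB(0)=0$, $\BB(2)=1$, and $\BB(t)\ge\max(0,t-1)$; see \cite{Ma,P}.

\begin{thm}\label{makarov}
For $\kappa\in(4,8)$,
$$D(\kappa)=\frac p{1-\alpha_*(p)},\qquad\text{where}\quad
\alpha_*(p)=\inf_{t>0}\frac{1-p+\BB(t)}t .$$
Every chordal or radial $\mathrm{SLE}_\kappa$ has an absorbing set of dimension at
most $D(\kappa)$.
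\end{thm}

The function $\BB$ is not known explicitly, but it cannot be avoided: by Legendre
duality the function $D$ determines $\BB$ on $(0,2)$. Following OpenAI's proof of
Brennan's conjecture, Binder, Ivrii, Prause and Smirnov \cite{BIPS} proved that
$\BB(t)\le t^2/4$ for $|t|\le2$. Taking $t=2\sqrt{1-p}$ we get
$$D(\kappa)\le1+\sqrt{2-8/\kappa}\qquad\text{for all }\kappa\in(4,8).$$
In the other direction, $\BB(t)\ge ct^2$ for small $t$ \cite[Chapter 8]{P}, which
gives $\alpha_*(p)\ge c'\sqrt{1-p}$. Hence $D(\kappa)-1$ is exactly of order
$\sqrt{\kappa-4}$ as $\kappa\downarrow4$.

Section \ref{crossing} contains the main estimate. As in \cite{HY}, we cut a
crossing into many short steps. The new difficulty is that the curve runs quickly
through narrow corridors, so a step need not have a definite chance of taking a
definite natural time. We introduce a weighted area which drops by a large factor
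in such steps. Theorems \ref{main} and \ref{ends} are proved in Section
\ref{regularity}, and Theorem \ref{makarov} in Section \ref{absorbing}. Section
\ref{related} gives the cusp example and the sharp bound for the dimension of
$\gamma\cap\p G$ itself.

\section{The natural time of a crossing}\label{crossing}

Let $\eta$ be chordal SLE from $0$ to $\infty$ in $\H$, with Loewner maps $g_t$,
driving function $W$ and filtration $\FF_t$. Let $f:\H\to G$ be conformal, and put
$F_t(\zeta)=f(g_t^{-1}(\zeta+W_t))$ and $G_t=F_t(\H)$. For $z\in G_t$ write
$$Z_t(z)=F_t^{-1}(z),\qquad Y_t=\Im Z_t,\qquad S_t=Y_t/|Z_t| .$$

We use the following known facts. By \cite{AK},
\begin{equation}\label{hit}
\P[\eta\cap B(x,r)\ne\emptyset]\le C(r/|x|)^p\qquad(x\in\R\setminus\{0\}).
\end{equation}
By \cite{LR}, $\theta$ is continuous and strictly increasing, and $d\theta$ does not
charge the times at which $\eta\in\R$. In particular, the times at which
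$\eta\in\H$ are dense. For a stopping time $\tau$, given $\FF_\tau$, the curve
$\gamma(\tau+\cdot)$ with its natural time is an SLE in $G_\tau$, with $F_\tau$ in
place of $f$. Finally, put $\Gamma(z)=\dist(z,\p G)^{d-2}S_0(z)^p$. For $\phi\ge0$
and $r\le\dist(z,\p G)/2$ we have \cite{Be,LR}
\begin{equation}\label{green}
\E\int\phi(\gamma)\,d\Theta\le C\int_G\phi\,\Gamma\,d^2z,\qquad
\P[\dist(z,\gamma)\le r]\le Cr^{2-d}\,\Gamma(z).
\end{equation}

Fix $q=\min(p,1)/4$ and $0<\beta\le\kappa q^2/4$; note that $\beta<q$. In this
section constants depend only on $\kappa$ and $\beta$ unless we say otherwise.
Define
$$M_t(z)=Y_t^{-\beta}S_t^q=|Z_t|^{-\beta}S_t^{q-\beta}\le|Z_t|^{-\beta}$$
for $z\in G_t$, and $M_t(z)=0$ if $z\notin G_t$ or $t=\infty$. Processes of this
kind go back to \cite{RS}. Yuan \cite{Y} used them, summed over $z$, to study the
regularity of SLE in $\H$.

\begin{lemma}\label{mart}
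There is $\eps>0$ such that for all $z\in G$, $t>0$ and stopping times $T$,
$$\E M_T^2\le M_0^2,\qquad
\E[M_T;T\ge t]\le\Bigl(\frac{|Z_0|^2}t\Bigr)^{\eps}M_0,\qquad
\E\int_0^\infty\frac{M_t}{|Z_t|^2}\,dt\le CM_0 .$$
\end{lemma}

\begin{proof}
Let $\vartheta=\arg Z_t$. Since $dZ=2\,dt/Z-dW$, It\^o's formula shows that for
$j=1,2$ the drift of $M^j$ is $M^j|Z|^{-2}$ times
$$j\Bigl(2\beta-\frac{\kappa q}2\bigl[(p-jq)\cos^2\vartheta+\sin^2\vartheta\bigr]\Bigr)
\le j(2\beta-\kappa q^2)\le-\frac{\kappa q^2}2 .$$
When $z$ is swallowed, $M$ can only jump down. The first and third bounds follow.

Let $H=|Z|^2+t$. Then $dH=(4\cos2\vartheta+\kappa+1)\,dt-2\Re Z\,dW$, while the
martingale part of $dM/M$ is $q|Z|^{-2}\Re Z\,dW$. The covariation is therefore
nonpositive. For $0<\eps<1$ the drift of $MH^\eps$ is thus at most
$MH^\eps|Z|^{-2}\bigl(\eps(\kappa+5)-\kappa q^2/2\bigr)$. For small $\eps$ we get a
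supermartingale, which gives the second bound.
\end{proof}

For $h$ univalent in $\H$, put
$${\cal I}(h)=\int_{\{|h|<4\}}|h'(\zeta)|^2(\Im\zeta)^{-\beta}(\sin\arg\zeta)^q\,d^2\zeta .$$
The next lemma is a weighted, local version of the argument of
\cite[Lemma 2.1]{GRS}, which in turn comes from \cite{KR}.

\begin{lemma}\label{squares}
Let $K\ge1$ and $y_K=(c_*/K)^{1/\beta}$, where $c_*\in(0,1)$ is a small constant.
There is an event $E_K$ of probability at least $1-C\,{\cal I}(h)/K$ on which the
following hold.

\smallskip\noindent
{\rm(a)} Let $\zeta\in\eta\cap\H$, let $\Im\zeta\le y\le y_K$, and let $J$ be the
segment from $\zeta$ to $\Re\zeta+iy$. If $h(J)$ meets $B(0,2)$, then
$\diam h(J)\le C(Ky^\beta)^{1/2}\le1/8$.

\smallskip\noindent
{\rm(b)} If $|h(iy_K)|<2$, then $|h(\zeta)-h(iy_K)|\le1/8$ for
$|\zeta-iy_K|\le y_K/2$.
\end{lemma}

\begin{proof}
Consider the squares $Q=[j\ell,(j+1)\ell]\times[\ell,2\ell]$ with $j\in\Z$ and
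$\ell\in2^\Z$. Put $\widehat Q=[j\ell,(j+1)\ell]\times[0,2\ell]$,
$s_Q=1/(|j|+1)$, and let $a_Q$ be the area of $h(Q)\cap B(0,4)$. Then
$$\sum_Q\ell^{-\beta}s_Q^q\,a_Q\le C\,{\cal I}(h).$$
Call $Q$ bad if $a_Q>K\ell^\beta$, and let $E_K$ be the event that $\eta$ misses
$\widehat Q$ for all bad $Q$. By \eqref{hit} and $q<p$, we have
$\P[E_K^c]\le C\sum_{Q\text{ bad}}s_Q^q\le C\,{\cal I}(h)/K$.

By Koebe's distortion theorem, $|h'|$ is comparable to a constant on each $Q$.
So if $h(Q)$ meets $B(0,3)$, then $a_Q\ge c\min(1,\ell\max_Q|h'|)^2$. If moreover
$Q$ is not bad, $\ell\le y_K$ and $c_*$ is small, this gives
\begin{equation}\label{good}
\ell\max_Q|h'|\le C(K\ell^\beta)^{1/2}.
\end{equation}
On $E_K$, the segment $J$ is covered by a chain of squares that are not bad and
have distinct sides $\ell\le y$. Start at a point mapped into $B(0,2)$ and move
along the chain in both directions. For small $c_*$, the sum over $\ell\le y_K$ of
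the diameter bounds given by \eqref{good} is at most $1/8$. Hence, by induction,
the image stays in $B(0,3)$ and \eqref{good} applies to every square. This proves
(a).

For (b), take the square with $j=0$ that contains $iy_K$. It is not bad on $E_K$,
because $\eta(0)\in\widehat Q$. Now use \eqref{good} and the distortion theorem.
\end{proof}

\begin{lemma}\label{unit}
Suppose that ${\cal I}(h)\le e^4$ and that $\gamma=h\circ\eta$ a.s.\ tends to $0$ as
$t\to0$. Let $T$ be the first time that $|\gamma|=1$, and let $m=\Theta(0,T)$.

\smallskip\noindent
{\rm(a)} $|h(iy)|<1$ for all $0<y\le c$.

\smallskip\noindent
{\rm(b)} For all $\delta,\Lambda>0$ there is $c'=c'(\delta,\Lambda,\kappa,\beta)>0$
such that $\P[T<c']\le\delta$ and $\P[T\le\Lambda,\ m<c']\le\delta$.
\end{lemma}

\begin{proof}
Let $y\le y_K$ and $\pi_y(\zeta)=\Re\zeta+i\max(\Im\zeta,y)$. On $E_K$, Lemma
\ref{squares}(a) gives
$$|h(\pi_y\eta(t))-\gamma(t)|\le1/8$$
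for all $t\le T$ with $\eta(t)\in\H$. By continuity this holds for all finite
$t\le T$. Taking $t=0$ gives $|h(iy)|\le1/8$. Since $\P[E_K]>0$ for a suitable
constant $K$, this proves (a).

For (b), choose $K$ with $\P[E_K^c]\le\delta/3$, and let $y=y_K$. On
$E_K\cap\{T<\infty\}$,
\begin{equation}\label{far}
|h(\pi_y\eta(T))-h(iy)|\ge3/4 .
\end{equation}
By Lemma \ref{squares}(b), this forces $|\eta(T)|>y/2$. So on $E_K$ we have
$T\ge\sigma$, where $\sigma$ is the first time that $|\eta|=y/2$. As $\sigma>0$
does not depend on $h$, the first bound follows.

Choose $L$ with $\P[\eta[0,\Lambda]\not\subset B(0,L)]\le\delta/3$. Suppose that
$E_K$ holds, $T\le\Lambda$ and $\eta[0,\Lambda]\subset B(0,L)$. The two arguments of
$h$ in \eqref{far} then lie in a compact subset of $\H$ that depends only on $K$ and
$L$. By the distortion theorem, $|h'(i)|\ge c(K,L)$, and also
$|h'(\zeta)|\ge c\,|h'(i)|\Im\zeta$ for $|\zeta|\le1$. Hence
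$$m\ge c(K,L)\int_0^\sigma(\Im\eta(u))^d\,d\theta_u .$$
The integral is a.s.\ positive and does not depend on $h$. The second bound
follows.
\end{proof}

For the rest of the section, assume that $\gamma=f\circ\eta$ is continuous on
$[0,\infty)$. Fix an open disc $U$, a step size $w>0$, and a stopping time $\tau_0$
with $\int_UM_{\tau_0}\,d^2z<\infty$ a.s. Put $x_k=\gamma(\tau_k)$, and let
$\tau_{k+1}$ be the first time after $\tau_k$ at which $|\gamma-x_k|=w$. Define
$$V_k=\int_UM_{\tau_k}(z)\,e^{-|z-x_k|/w}\,d^2z,$$
with $V_k=0$ if $\tau_k=\infty$. Call $k$ \emph{interior} if $\tau_k<\infty$ and
$B(x_k,4w)\subset U$. Then $0<V_k<\infty$ a.s. Define $u_k$ by
$V_k=w^2u_k^{-\beta}$, and put
\begin{equation}\label{rescale}
h(\zeta)=\bigl(F_{\tau_k}(u_k\zeta)-x_k\bigr)/w .
\end{equation}
A change of variables gives ${\cal I}(h)\le e^4$. So by Lemma \ref{unit}(a), for
interior $k$,
\begin{equation}\label{lower}
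|F_{\tau_k}(iy)-x_k|\ge w\quad\Longrightarrow\quad V_k\ge c\,w^2y^{-\beta}.
\end{equation}

\begin{lemma}\label{step}
There are $\lambda,c>0$ such that, when $k$ is interior,
\begin{align}
\E\bigl[V_{k+1}\,e^{-\lambda\Theta(\tau_k,\tau_{k+1})/w^d}\bigm|\FF_{\tau_k}\bigr]
&\le e^{-2}V_k,\label{contract}\\
\E\Bigl[\int_U\int_{\tau_k}^{\tau_{k+1}}\frac{M_t}{|Z_t|^2}\,dt\,d^2z\Bigm|\FF_{\tau_k}\Bigr]
&\ge cV_k .\label{loss}
\end{align}
\end{lemma}

\begin{proof}
By the Markov property and the rescaling \eqref{rescale}, we may assume that
$\tau_k=0$, $x_k=0$ and $w=V_k=1$. Then Lemma \ref{unit} applies, with
$T=\tau_{k+1}$. The measure $M_0(z)e^{-|z|}d^2z$ on $U$ has mass one, and for $R>0$
it gives mass at most $2\pi R^{-\beta}$ to $\{|Z_0|>R\}$.

Let $X=\int_UM_Te^{-|z|}\,d^2z$, so that $V_{k+1}\le eX$. By Lemma \ref{mart} and
Minkowski's inequality,
$$\E X^2\le1,\qquad \E[X;T>\Lambda]\le2\pi R^{-\beta}+(R^2/\Lambda)^\eps .$$
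On the event $\{T\le\Lambda,\ m<c'\}$ use Lemma \ref{unit}(b) and the
Cauchy--Schwarz inequality. We get
$$\E[Xe^{-\lambda m}]\le2\pi R^{-\beta}+(R^2/\Lambda)^\eps+\sqrt\delta+e^{-\lambda c'}.$$
Choosing $R,\Lambda,\delta,\lambda$ in this order makes the right side at most
$e^{-3}$. This proves \eqref{contract}.

For \eqref{loss}, fix $R$ with $2\pi R^{-\beta}\le1/2$. Choose $c_1\le1/64$ so small
that $\P[T\ge c_1R^2]\ge3/4$ and $\P[\sup_{t\le c_1}|W_t|\le1/8]\ge1/2$. Let
$|Z_0(z)|\le R$ and $t_z=c_1|Z_0(z)|^2$. With probability at least $1/4$ we have
both $T\ge t_z$ and $\sup_{t\le t_z}|W_t|\le|Z_0|/8$. On that event the Loewner
equation gives $|Z_t-Z_0|\le|Z_0|/2$ and $Y_t\ge e^{-8c_1}Y_0$ for $t\le t_z$.
Hence $\int_0^TM_t|Z_t|^{-2}dt\ge cM_0(z)$. Now integrate over
$U\cap\{|Z_0|\le R\}$, where $M_0$ has integral at least $1/2$.
\end{proof}

Given an integer $N\ge1$, call $k$ \emph{fast} if
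$$\tau_{k+N}<\infty,\qquad B(x_k,(N+4)w)\subset U,\qquad
\Theta(\tau_k,\tau_{k+N})\le Nw^d/\lambda .$$

\begin{prop}\label{fast}
$\displaystyle\E\Bigl[\sum_{k\text{ fast}}V_{k+N}\Bigm|\FF_{\tau_0}\Bigr]
\le Ce^{-N}\int_UM_{\tau_0}\,d^2z$.
\end{prop}

\begin{proof}
If $B(x_k,(N+4)w)\subset U$, then each of $k,\dots,k+N$ is interior as long as the
corresponding time is finite. Iterating \eqref{contract} gives
$$\E[V_{k+N};\,k\text{ fast}\mid\FF_{\tau_k}]\le e^Ne^{-2N}V_k\,
{\bf1}_{\{k\text{ interior}\}} .$$
Sum over $k$, and use \eqref{loss} and the third bound of Lemma \ref{mart}.
\end{proof}

We will always take $w=r/(6N)$ for some $r>0$. Each step has diameter at most $2w$,
and $2w(N+2)\le r$. Therefore
\begin{equation}\label{block}
\begin{gathered}
\text{every compact interval }J\subset[\tau_0,\infty)\text{ with }\diam\gamma(J)\ge r\\
\text{contains }[\tau_k,\tau_{k+N}]\text{ for some }k.
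\end{gathered}
\end{equation}

\section{Proofs of the regularity theorems}\label{regularity}

\begin{prop}\label{core}
Suppose that the chordal trace $\gamma$ is a.s.\ continuous on $[0,\infty)$, and that
$\int_UM_0\,d^2z<\infty$ for every disc $U$. Then the conclusions of Theorem
\ref{main} hold for all compact $I\subset[0,\infty)$, with $C=C(\kappa,\beta)$.
\end{prop}

\begin{proof}
Fix $t_1,R,L>0$ and put $G(R,L)=B(0,R)\cap f(B(0,L)\cap\H)$. It suffices to treat
$I\subset[0,t_1]$, on the event that $\gamma[0,t_1]\subset B(0,R)$ and
$\eta[0,t_1]\subset B(0,L)$.

\medskip\noindent{\it Finiteness.}
Since $2-d=\kappa p/8<p$, we can choose $s\in(0,d)$ with $2-s<p$. For
$\zeta\in\H$ write $y=\Im\zeta$, $S=\sin\arg\zeta$ and
$u=y|f'(\zeta)|\asymp\dist(f(\zeta),\p G)$. By H\"older's inequality,
\begin{multline*}
\int_{G(R,L)}\dist(z,\p G)^{s-d}\,\Gamma\,d^2z
\asymp\int_{f^{-1}(G(R,L))}u^sS^p\,\frac{d^2\zeta}{y^2}\\
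\le\Bigl(\int_{B(0,R)}M_0\,d^2z\Bigr)^{\frac s2}
\Bigl(\int_{B(0,L)\cap\H}y^{\frac{\beta s}{2-s}}\,S^{\frac{2p-qs}{2-s}}\,
\frac{d^2\zeta}{y^2}\Bigr)^{\frac{2-s}2}.
\end{multline*}
The last integral converges, as one sees in polar coordinates from
$2p-qs>p>2-s$. Put $\chi(z)=\bigl(\log^*(1/\dist(z,\p G))\bigr)^{d-1}\ge1$. Using
\eqref{green}, we conclude that
\begin{equation}\label{finite}
\int_{G(R,L)}\Gamma\,d^2z<\infty\quad\text{for all }R,L,\qquad
\int_0^{t_1}\chi(\gamma)\,d\Theta<\infty\quad\text{a.s.}
\end{equation}

\medskip\noindent{\it Modulus of continuity.}
Apply Proposition \ref{fast} with $\tau_0=0$, $U=B(0,R+1)$, $r=2^{-n}$, $N=3n$ and
$w=r/(6N)$. The probability that some fast $k$ has $V_{k+N}\ge w^3$ is
$O(e^{-3n}w^{-3})$, which is summable in $n$. So a.s., for large $n$, there is no
such $k$.

On the other hand, $\gamma(t)\notin G_t$. By Koebe's theorem, for $t\le t_1$,
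$$|F_t(i)-\gamma(t)|\ge\tfrac14\min_{t'\le t_1}|F_{t'}'(i)|>0 .$$
So for large $n$, \eqref{lower} gives $V_j\ge cw^2\ge w^3$ whenever
$\tau_j\le t_1$. Hence for large $n$ no $k$ with $\tau_{k+N}\le t_1$ is fast. By
\eqref{block}, for all large $n$ and all compact intervals $J\subset[0,t_1]$,
\begin{equation}\label{slow}
\diam\gamma(J)\ge2^{-n}\quad\Longrightarrow\quad\Theta(J)\ge c\,2^{-nd}n^{1-d},
\end{equation}
where $c=c(\kappa,\beta)$. The inverse of $r\mapsto r^d(\log\frac1r)^{1-d}$ is
comparable to $\omega$ near $0$, so \eqref{mod} follows.

\medskip\noindent{\it Variation.}
Now let $n\ge2$, $r=2^{-n}$, $N=\lceil2\log n\rceil$ and $w=r/(6N)$. Let
${\cal Z}_n$ be the set of $z\in r\Z^2$ such that $B(z,32r)\subset G$ and $B(z,r)$
meets $G(R,L)$. For $z\in{\cal Z}_n$ take $U=B(z,8r)$, let $\tau_0$ be the hitting
time of $\overline{B(z,16r)}$, and let $N_z$ be the number of fast $k$.

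We have $N_z=0$ unless $\tau_0<\infty$ and $B(z,16r)\subset G_{\tau_0}$. In that
case, Harnack's inequality shows that $Y_{\tau_0}$ is comparable on $U$ to
$Y:=Y_{\tau_0}(z)$. In particular $\int_UM_{\tau_0}\,d^2z\le Cr^2Y^{-\beta}$.

Let $j$ be interior. The curve $y\mapsto F_{\tau_j}(iy)$ starts in $B(x_j,w)$ by
Lemma \ref{unit}(a), and it leaves every compact subset of $G$ as $y\to\infty$. So
it meets $\p B(x_j,w)\subset U$ at some point $z'=F_{\tau_j}(iy)$. Since $Y_t$
decreases in $t$, we have $y=Y_{\tau_j}(z')\le Y_{\tau_0}(z')\le CY$. By
\eqref{lower}, $V_j\ge cw^2Y^{-\beta}$. Proposition \ref{fast} and \eqref{green}
now give
$$\E N_z\le CN^2e^{-N}\,\P[\tau_0<\infty]\le CN^2e^{-N}r^{2-d}\,\Gamma(z).$$
By the distortion theorem, $B(z,r)\subset G(R+1,2L)$ and $\Gamma\asymp\Gamma(z)$ on
$B(z,r)$. So by \eqref{finite}, the variable $X_n=r^d\sum_{z\in{\cal Z}_n}N_z$ has
mean $O(n^{-2}\log^2n)$. Hence $\sum_nX_n<\infty$ a.s.

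Consider nonoverlapping compact intervals in $[0,t_1]$ whose images have diameter
less than $2^{-n_0}$, where $n_0$ is large. Let $J$ be one of them, with
$r=2^{-n}\le\diam\gamma(J)<2r$.

If $\gamma(J)$ comes within $33r$ of $\p G$, then $\chi\ge cn^{d-1}$ on $\gamma(J)$.
By \eqref{slow},
\begin{equation}\label{paid}
\psi(\diam\gamma(J))\le C\int_J\chi(\gamma)\,d\Theta .
\end{equation}
Otherwise $\gamma(J)\subset B(z,3r)$ for some $z\in{\cal Z}_n$. By \eqref{block}, $J$
contains a block $[\tau_k,\tau_{k+N}]$ of the steps associated with $z$, and
$B(x_k,(N+4)w)\subset U$. If $k$ is not fast, then $\Theta(J)\ge cr^dN^{1-d}$, and
\eqref{paid} holds again. Different intervals contain different blocks, so the
remaining intervals contribute at most $C\sum_{n\ge n_0}X_n$ to
$\sum_J\psi(\diam\gamma(J))$.

Let $v(I)$ denote the left side of \eqref{var}. Letting $n_0\to\infty$, we have shown
that
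\begin{equation}\label{vbound}
v(I)\le C\int_I\chi(\gamma)\,d\Theta\qquad\text{for all }I\subset[0,t_1].
\end{equation}
The function $v$ is additive over adjacent intervals, because inserting one time
into a fine partition changes the sum by $o(1)$.

If $\eta(I)\subset\H$, then $v(I)=c_0\Theta(I)$. Indeed, this holds in the disc by
\cite[Theorem 1.8]{HY}. It transfers to $G$ on splitting $I$ into short intervals,
since the conformal map is smooth near the segment and
$\psi(\mu x)/\psi(x)\to\mu^d$ as $x\to0$, locally uniformly in $\mu>0$.

For general $I$, the compact set $\{t\in I:\eta(t)\in\R\}$ is null for the finite
measure $\chi(\gamma)\,d\Theta$. Cover it by finitely many relatively open intervals
of small total measure. Use \eqref{vbound} on these and $v=c_0\Theta$ on the rest.
This proves \eqref{var}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Take $\beta=\kappa q^2/4$. In the chordal case, fix $t_0>0$. We check that a.s.\
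Proposition \ref{core} applies to the curve $\gamma(t_0+\cdot)$ in $G_{t_0}$. This
curve is continuous on $[0,\infty)$ by \cite[Theorem 1.1]{GRS}. By Lemma \ref{mart},
for every disc $U$ and every $\delta>0$, the integral of $M_{t_0}$ over
$U\cap\{|Z_0|\ge\delta\}$ has finite mean. Also
$g_{t_0}^{-1}(\zeta+W_{t_0})\to\eta(t_0)$ as $\zeta\to0$, and $\eta(t_0)\ne0$ a.s.\
by scaling and transience \cite{RS}. So for a small random $\delta$, the function
$|Z_{t_0}|$ is bounded below on $G_{t_0}\cap\{|Z_0|<\delta\}$, and $M_{t_0}$ is
bounded there. Thus $\int_UM_{t_0}\,d^2z<\infty$ a.s. Letting $t_0\to0$ along a
sequence proves the chordal case.

In the radial case, for rational $s>0$, map the remaining domain at time $s$ onto
$\D$, with the tip going to $1$ and the target to $0$. Let $s'$ be the time at which
the image of the curve leaves $B(1,1/2)$. Given the past, and up to a time change,
the law of $\gamma|_{[s,s']}$ is absolutely continuous with respect to that of an
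initial piece of a chordal SLE in the remaining domain \cite{SW}. So the theorem
holds on compact subintervals of $(s,s')$, with the same constants. Since the
driving function is continuous, the intervals $(s,s')$ cover $(0,\infty)$.
Compactness and additivity finish the proof. \qed

\medskip\noindent{\bf Proof of Theorem \ref{ends}.}
Assume \eqref{end}. Choose $\beta$ so small that also $\beta<\nu$ and
$\beta\le\nu(q-\beta)/6$. Write $S=\sin\arg\zeta$. By the distortion theorem,
$|f'(\zeta)|\le CS^{-3}|\zeta|^{\nu-1}$ for $|\zeta|<1$. On the set where
$|\zeta|<1$ and $S\ge|\zeta|^{\nu/6}$ we get
$$|f'(\zeta)|^2M_0(f(\zeta))\le C|\zeta|^{\nu-\beta-2},$$
which is integrable. Everywhere else $M_0(f(\zeta))\le1$. Hence
$\int_UM_0\,d^2z<\infty$ for every disc $U$.

By \eqref{end}, $x=\lim_{y\to0}f(iy)$ exists, and we have just seen that
${\cal I}(f-x)<\infty$. So for $h=f-x$ one of the events $E_K$ occurs a.s. Let
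$t\to0$ through times with $\eta(t)\in\H$, and put $y=2|\eta(t)|$. By \eqref{end} and
the distortion theorem, $f(\Re\eta(t)+iy)\to x$. Lemma \ref{squares}(a) then gives
$\gamma(t)\to x$. Thus $\gamma$ is continuous at $0$, and Proposition \ref{core}
applies.

The time reversal of $\gamma$ is an SLE from $b$ to $a$ \cite{Z1,MS}, and it has the
same Minkowski content. This gives the statement at $b$. \qed

\section{Absorbing sets}\label{absorbing}

In this section $\kappa\in(4,8)$. From $\BB(t)\ge\max(0,t-1)$ and $\BB(2)=1$ we get
$1-p\le\alpha_*(p)\le1-p/2$.

\medskip\noindent{\bf Proof of the upper bound in Theorem \ref{makarov}.}
By the usual square root construction, $G$ is the conformal image of a bounded
domain under a rational function. Such a function is locally Lipschitz away from
its poles, so we may assume that $G$ is bounded. Let $f:\D\to G$ be conformal.

By \eqref{hit}, chordal SLE in $\D$ a.s.\ avoids, at finite times, any fixed set
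${\cal N}\subset\p\D$ that has zero $p$-dimensional Hausdorff measure and does not
contain the starting point. The same is true of radial SLE. Indeed, if it visits
$x\in{\cal N}$, its first visit to $x$ falls in one of the intervals $(s,s')$ used
above. The uniformizing map at time $s$ then extends analytically across $\p\D$ near
$x$. On the arcs where it so extends, it preserves null sets, and the chordal
statement applies.

For a dyadic arc $I\subset\p\D$ of generation $n$, let $z_I$ be its midpoint times
$1-2^{-n}$, and put $r_I=2^{-n}|f'(z_I)|$. By the distortion theorem, for
$t,\eps>0$,
\begin{equation}\label{means}
\sum_{I\text{ of generation }n}r_I^t\le C\,2^{n(1+\BB(t)-t+\eps)} .
\end{equation}
Fix $t>0$ such that $\alpha=(1-p+\BB(t))/t<1$. Fix also $\alpha'\in(\alpha,1)$ and
$\eps<t(\alpha'-\alpha)$. The exponent in \eqref{means} is then
$n(p-t(1-\alpha)+\eps)$.

Call $I$ bad if $r_I>2^{-n(1-\alpha')}$, and good otherwise. There are at most
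$C2^{n(p-t(\alpha'-\alpha)+\eps)}$ bad arcs of generation $n$. So the set of points
that lie in infinitely many bad arcs has zero $p$-dimensional measure.

Let $x$ be any other point of $\p\D$. Let $I_n\ni x$ have generation $n$, and put
$r_n=r_{I_n}$. Since $n^2r_n\to0$, there are infinitely many $n$ such that
$m^2r_m\le n^2r_n$ for all $m\ge n$. For these $n$,
\begin{equation}\label{record}
|f(x)-f(z_{I_n})|\le C\sum_{m\ge n}r_m<C'n\,r_n .
\end{equation}
Let $A$ be the set of points of $\p G$ that lie in infinitely many of the discs
$B(f(z_I),C'nr_I)$ with $I$ good. Add to $A$ the radial limit at the starting point,
if it exists. Then $A$ is a Borel set which absorbs $\gamma$.

Put $s=p/(1-\alpha')$. Since $\BB(t)\ge t-1$, we have $t\le p/(1-\alpha)\le s$.
Therefore
$$\sum_{I\text{ good}}(nr_I)^s\le C\sum_nn^s\,2^{-n(1-\alpha')(s-t)}\,
2^{n(p-t(1-\alpha)+\eps)}=C\sum_nn^s\,2^{n(\eps-t(\alpha'-\alpha))}<\infty .$$
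So $\dim A\le p/(1-\alpha')$. Now intersect countably many such sets, with
$\alpha'\to\alpha_*(p)$. \qed

\medskip
For the lower bound we need domains in which the extremal behavior occurs at all
scales on one Cantor set. We build them by composition, in the spirit of Makarov's
fractal approximation \cite{Ma} and of the conformal snowflakes of Beliaev and
Smirnov \cite{BS}.

Let $z_{n,j}=\exp\bigl(2\pi i(j+i)2^{-n}\bigr)$ for $0\le j<2^n$. Let $\Sp$ be the
set of $(\rho,\alpha)\in[0,1]\times[-1,1]$ with the following property. For each
$\eps>0$ there is a univalent $g:\D\to\D$ with $g(0)=0$ such that, for infinitely
many $n$,
\begin{equation}\label{select}
\bigl|\log_2|g'(z_{n,j})|-n\alpha\bigr|\le\eps n
\quad\text{for at least }2^{n(\rho-\eps)}\text{ indices }j .
\end{equation}
The set $\Sp$ is compact. Since $g(\D)$ has finite area, $\rho+2\alpha\le2$ on $\Sp$.
Moreover
\begin{equation}\label{support}
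\max_{\Sp}\,(\rho+t\alpha)\ge1+\BB(t)\qquad(t\ge0).
\end{equation}
To see this, choose $g$ with $\sum_j|g'(z_{n,j})|^t\ge2^{n(1+\BB(t)-\eps)}$ for
infinitely many $n$. Since $c2^{-n}\le|g'(z_{n,j})|\le C2^n$, we can sort the indices
into $O(1/\eps)$ classes according to the value of $n^{-1}\log_2|g'(z_{n,j})|$. Keep
the class that contributes most, and pass to subsequences, first in $n$ and then as
$\eps\to0$.

\begin{lemma}\label{cantor}
Let $(\rho,\alpha)$ belong to the convex hull of $\Sp$, and let $0<\eps<1-\alpha$.
There are a univalent function $f$ in $\H$ and a compact set $E\subset[1,2]$, with
$\dim E\ge\rho-\eps$, such that $f$ has vertical limits on $E$ and, for every
$A\subset\C$,
\begin{equation}\label{pull}
\dim\bigl(E\cap f^{-1}(A)\bigr)\le(1-\alpha-\eps)\dim A+4\eps .
\end{equation}
\end{lemma}

\begin{proof}
Write $(\rho,\alpha)$ as a finite convex combination of points of $\Sp$. For each of
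these points, fix a function $g$ as in \eqref{select} with $\eps/3$ in place of
$\eps$. Constants $C$ may depend on these functions. Then choose for each a large
admissible $n$, and define a \emph{block}
$$\varphi(\zeta)=\frac1{2\pi i}\log g\bigl(e^{2\pi i(\zeta+i2^{-n})}\bigr).$$
It is univalent in $\{\Im\zeta>-2^{-n}\}$ and satisfies
$\varphi(\zeta+1)=\varphi(\zeta)+1$. By the Schwarz lemma and the distortion theorem,
for $\zeta\in\H$,
\begin{gather*}
\Im\varphi(\zeta)\ge\Im\zeta,\qquad|\varphi(\zeta)-\zeta|\le Cn,\qquad
|\varphi'(j2^{-n})|\asymp|g'(z_{n,j})|,\\
\bigl|\log|\varphi'(\zeta)|\bigr|\le Ce^{-2\pi\Im\zeta}\quad\text{if }\Im\zeta\ge1 .
\end{gather*}

Arrange the blocks in a periodic sequence $\varphi_1,\varphi_2,\dots$, with
parameters $n_k,\rho_k,\alpha_k$ and index sets $J_k$ given by \eqref{select}. Choose
the multiplicities so that the average of $(\rho_k,\alpha_k)$ over a period, weighted
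by $n_k$, is within $\eps/3$ of $(\rho,\alpha)$. Put
$$\ell_k=2^{-n_1-\dots-n_k},\qquad
\Phi_k(\zeta)=\ell_{k-1}\,\varphi_k(\zeta/\ell_{k-1}),\qquad
E=\Bigl\{1+\sum_kj_k\ell_k:\ j_k\in J_k\Bigr\}.$$
The mass distribution principle gives $\dim E\ge\rho-\eps$. The maps
$\Phi_1\circ\dots\circ\Phi_l$ stay at bounded distance from the identity in $\H$. Let
$f$ be a subsequential limit; it is univalent.

Let $x=1+\sum j_k\ell_k\in E$, let $m\le l$, and put
$\zeta_k=\Phi_{k+1}\circ\dots\circ\Phi_l(x+i\ell_m)$. For $k>m$ we have
$\Im\zeta_k\ge\ell_m\ge\ell_{k-1}$, so $\prod_{k>m}|\Phi_k'(\zeta_k)|\asymp1$. For
$k\le m$, the point $\zeta_k\in\H$ lies within $C(1+\Delta_k)\ell_k$ of
$j_k\ell_k+\ell_{k-1}\Z$, where
$$\Delta_k=\sum_{i>k}n_i\,\ell_{i-1}/\ell_k\le\sum_{i>k}n_i\,2^{k+1-i}.$$
Since $\Phi_k$ is univalent in $\{\Im\zeta>-\ell_k\}$, the distortion theorem gives
$$\bigl|\log_2|\Phi_k'(\zeta_k)|-n_k\alpha_k\bigr|\le\eps n_k/3+C+C\log(1+\Delta_k).$$
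Furthermore,
$$\sum_{k\le m}\log(1+\Delta_k)\le\sum_{k\le m}\sum_{i>k}\log(1+n_i2^{k+1-i})
\le C\sum_{i\le m}\log^2n_i+O(1),$$
where $O(1)$ does not depend on $m$. If the depths $n_i$ were chosen large enough,
these errors total at most $\frac\eps3\sum_{i\le m}n_i+O(1)$. Apply the chain rule,
let $l\to\infty$, and use the distortion theorem between consecutive scales
$\ell_m$. We obtain, with a new constant,
$$C^{-1}y^{-\alpha+\eps}\le|f'(x+iy)|\le Cy^{-\alpha-\eps}\qquad(x\in E,\ 0<y\le1).$$
In particular, $f$ has vertical limits on $E$.

Consider a disc of small radius $r$, and a dyadic number $y$ with
$y^{1-\alpha-\eps}\asymp r$. Suppose that a dyadic interval $I$ of length $y$ contains
a point of $E$ mapped into the disc. Then $f(I\times[y,2y])$ lies in the concentric
disc of radius $Cr$, and has area at least $cy^{2(1-\alpha+\eps)}$. These images do
not overlap, so there are at most $Cy^{-4\eps}$ such intervals. Applying this to each
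disc in a cover of $A$ gives \eqref{pull}.
\end{proof}

\noindent{\bf Proof of the lower bound in Theorem \ref{makarov}.}
Let $p<p'<1$ and $\alpha'=\alpha_*(p')$. We claim that the convex hull of $\Sp$
contains a point with $\rho\ge p'$ and $\alpha\ge\alpha'$. If not, there are
$u,t\ge0$ with $\max_\Sp(u\rho+t\alpha)<up'+t\alpha'$. If $u>0$ we may take $u=1$.
Then \eqref{support} gives $1+\BB(t)<p'+t\alpha'$, contradicting the definition of
$\alpha'$ (or $p'<1$, if $t=0$). If $u=0$, then $\alpha''=\max_\Sp\alpha<\alpha'$,
and \eqref{support} gives $\BB(t')\le t'\alpha''$ for all $t'>0$. Letting
$t'\to\infty$ in the definition of $\alpha'$ yields $\alpha'\le\alpha''$, again a
contradiction.

For this point $\alpha\le1-\rho/2<1$. Apply Lemma \ref{cantor} with
$\eps<\min(\rho-p,1-\alpha)$, and let $A$ absorb $\gamma=f\circ\eta$ in $G=f(\H)$.
Then $\eta$ a.s.\ avoids the Borel set $E\setminus f^{-1}(A)$. It is proved in
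\cite[Section 3]{GRS}, from the estimates of \cite{SZ}, that
\begin{equation}\label{polar}
\begin{gathered}
\text{every Borel subset of }[1,2]\text{ of dimension greater than }p\\
\text{is hit by }\eta\text{ with positive probability.}
\end{gathered}
\end{equation}
Since $\dim E>p$, it follows that $\dim(E\cap f^{-1}(A))=\dim E\ge\rho-\eps$. By
\eqref{pull}, $\dim A\ge(\rho-5\eps)/(1-\alpha-\eps)$. Letting $\eps\to0$ gives
$D(\kappa)\ge p'/(1-\alpha_*(p'))$. Finally let $p'\to p$; the function $\alpha_*$ is
concave on $(0,1)$ and hence continuous. \qed

\section{Related results}\label{related}

Theorem \ref{ends} is false without a hypothesis on the ends, for every
$\kappa\in(0,8)$. Let $G=\{x+iy:0<x<1,\ |y|<x^2\}$, and start $\gamma$ at the cusp.
By \eqref{green}, the expected natural time spent in $\{\Re z<r\}$ is at most
$$C\int_{G\cap\{\Re z<r\}}\dist(z,\p G)^{d-2}\,d^2z\le Cr^{2d-1}.$$
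By the Borel--Cantelli lemma, $\gamma$ a.s.\ reaches distance $r$ within natural time
$r^{2d-1-o(1)}$. Since $2d-1>d$, the limit in \eqref{mod} is infinite if $0\in I$.

\medskip
One can also ask for the dimension of the random set $\gamma\cap\p G$. An upper bound
for John domains is sketched in \cite[Section 4]{GRS}. The arguments above give the
sharp bound for all domains. Let $\kappa\in(4,8)$. The convex, nonnegative function
$\BB(t)-t+1$ equals $1$ at $t=0$ and $0$ at $t=2$. So it takes the value $p$ at
exactly one point $t_\kappa\in(0,2)$. The bound $\BB(t)\le t^2/4$ of \cite{BIPS} gives
$$t_\kappa\le2-2\sqrt{8/\kappa-1}.$$

\begin{prop}
Chordal $\mathrm{SLE}_\kappa$ in any simply connected domain $G\subsetneq\C$ a.s.\
satisfies $\dim(\gamma(0,\infty)\cap\p G)\le t_\kappa$. For each $t<t_\kappa$ there is a
domain in which this dimension exceeds $t$ with positive probability.
\end{prop}

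\begin{proof}
As before, we may take $G$ bounded for the upper bound. Fix a closed arc of $\p\D$
that avoids both endpoints. A.s., every point of this arc hit by the trace satisfies
\eqref{record} for infinitely many $n$. By \eqref{hit} and \eqref{means}, the expected
sum of $(nr_I)^s$ over the dyadic arcs $I$ that contain such a point is at most
$C\sum_nn^s2^{n(1+\BB(s)-s-p+\eps)}$. For $t_\kappa<s<2$ and small $\eps$ this is
finite, which proves the upper bound.

By \eqref{support}, some $(\rho,\alpha)\in\Sp$ satisfies
$\rho-p\ge t_\kappa(1-\alpha)$. As $\rho+2\alpha\le2$, we must have $\alpha<1$, and so
$\rho>p$. Take $f$ and $E$ from Lemma \ref{cantor}, with $\eps$ small. Let $\Pi$ be an
independent fractal percolation in $[1,2]$ of codimension $\delta=\rho-p-2\eps$. We
use Hawkes' theorem \cite[Theorem 9.5]{MP}: a closed set of dimension less than
$\delta$ a.s.\ misses $\Pi$, and a closed set of dimension $s>\delta$ meets $\Pi$, with
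positive probability, in dimension as close to $s-\delta$ as we like.

Thus $\dim(E\cap\Pi)>p$ with positive probability. By \eqref{polar}, $\eta\cap E$ meets
$\Pi$ with positive probability, and so $\dim(\eta\cap E)\ge\delta$ with positive
probability. On that event \eqref{pull} gives
$\dim f(\eta\cap E)\ge(\rho-p-6\eps)/(1-\alpha-\eps)$, which exceeds $t$ for small
$\eps$.
\end{proof}

In particular, in every simply connected domain, chordal $\mathrm{SLE}_6$ meets the
boundary in a set of dimension at most $2-2/\sqrt3<0.85$.

\begin{thebibliography}{99}
\bibitem{AK} T. Alberts, M. Kozdron, Intersection probabilities for a chordal SLE path
and a semicircle. {\it Electron. Commun. Probab.} {\bf 13} (2008), 448--460.
\bibitem{Be} V. Beffara, The dimension of the SLE curves. {\it Ann. Probab.} {\bf 36}
(2008), 1421--1452.
\bibitem{BS} D. Beliaev, S. Smirnov, Random conformal snowflakes. {\it Ann. Math.}
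{\bf 172} (2010), 597--615.
\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause, S. Smirnov, Brennan's conjecture and the
universal integral means spectrum. arXiv:2610.23853.
\bibitem{GRS} C. Garban, S. Rohde, O. Schramm, Continuity of the SLE trace in simply
connected domains. arXiv:0810.4327.
\bibitem{HY} N. Holden, Y. Yuan, Regularity of the Schramm--Loewner evolution:
up-to-constant variation and modulus of continuity. arXiv:2211.15609.
\bibitem{Ka} A. Karrila, Limits of conformal images and conformal images of limits for
planar random curves. arXiv:1810.05608.
\bibitem{KR} P. Koskela, S. Rohde, Hausdorff dimension and mean porosity.
{\it Math. Ann.} {\bf 309} (1997), 593--609.
\bibitem{LR} G. Lawler, M. Rezaei, Minkowski content and natural parameterization for
the Schramm--Loewner evolution. {\it Ann. Probab.} {\bf 43} (2015), 1082--1120.
\bibitem{Ma} N. Makarov, Fine structure of harmonic measure. {\it St. Petersburg
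Math. J.} {\bf 10} (1999), 217--268.
\bibitem{MS} J. Miller, S. Sheffield, Imaginary geometry III: reversibility of
$\mathrm{SLE}_\kappa$ for $\kappa\in(4,8)$. {\it Ann. Math.} {\bf 184} (2016), 455--486.
\bibitem{MP} P. M\"orters, Y. Peres, Brownian motion. Cambridge University Press, 2010.
\bibitem{P} C. Pommerenke, Boundary behaviour of conformal maps. Springer, 1992.
\bibitem{RS} S. Rohde, O. Schramm, Basic properties of SLE. {\it Ann. Math.} {\bf 161}
(2005), 883--924.
\bibitem{SW} O. Schramm, D. Wilson, SLE coordinate changes. {\it New York J. Math.}
{\bf 11} (2005), 659--669.
\bibitem{SZ} O. Schramm, W. Zhou, Boundary proximity of SLE. arXiv:0711.3350.
\bibitem{Y} Y. Yuan, Refined regularity of SLE. arXiv:2109.12992.
\bibitem{Z1} D. Zhan, Reversibility of chordal SLE. {\it Ann. Probab.} {\bf 36} (2008),
1472--1494.
\bibitem{Z2} D. Zhan, Uniform dimension theorem for SLE in natural time.
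arXiv:2611.02493.
\end{thebibliography}
\end{document}
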